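\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{THEOREM A}
\newtheorem*{thmB}{THEOREM B}
\newtheorem*{corC}{COROLLARY C}

\newcommand{\Irr}{{\rm Irr}}
\newcommand{\Sub}{{\rm Sub}}
\newcommand{\Br}{{\rm Br}}
\newcommand{\GU}{{\rm GU}}
\newcommand{\Pk}{{\mathcal P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cent}[2]{{\bf C}_{#1}(#2)}
\newcommand{\norm}[2]{{\bf N}_{#1}(#2)}
\newcommand{\oh}[2]{{\bf O}_{#1}(#2)}
\newcommand{\zent}[1]{{\bf Z}(#1)}
\newcommand{\nor}{\trianglelefteq}
\newcommand{\sbs}{\subseteq}

\begin{document}

\title[The picky and subnormalizer conjectures]{The picky and subnormalizer conjectures: $p$-solvable groups and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Character correspondences, $p$-solvable groups, picky elements, subnormalizers}
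\subjclass[2020]{Primary 20C15; Secondary 20C20}

\begin{abstract}
We prove the strong subnormalizer conjecture for every $p$-element of a $p$-solvable group whose order is not divisible by $4$. We also show that the picky conjecture, and hence the subnormalizer conjecture, is false for every prime $p$. For $p=2$ it fails in a solvable group.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $p$ a prime. For $X\sbs G$, let $\Irr^X(G)$ be the set of $\chi\in\Irr(G)$ that are nonzero on some element of $X$, and write $\Irr^x(G)$ when $X=\{x\}$. The {\it subnormalizer} $\Sub_G(x)$ of a $p$-element $x$ is the subgroup generated by the $g\in G$ for which $\langle x\rangle$ is subnormal in $\langle x,g\rangle$. The {\it subnormalizer conjecture} of Moret\'o and Rizo (Conjecture B of \cite{Mo}) predicts a bijection ${}^*:\Irr^x(G)\to\Irr^x(\Sub_G(x))$ with $\chi(1)_p=\chi^*(1)_p$ and ${\mathbb Q}(\chi(x))={\mathbb Q}(\chi^*(x))$. Its {\it strong} form asks for $\chi(x)=\pm\chi^*(x)$. If $x$ is {\it picky}, that is, if only one Sylow $p$-subgroup $P$ contains $x$, then $\Sub_G(x)=\norm GP$, and this case is the {\it picky conjecture}.

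Let $G$ be $p$-solvable and $p$ odd. Moret\'o, Navarro and Rizo \cite{MNR} proved the strong picky conjecture for $G$, and left open the case of $2$-elements of order at least $4$. Souza \cite{So} then proved the strong subnormalizer conjecture for $G$ if either $\langle x\rangle$ is subnormal in $\Sub_G(x)$ or $G$ has $p$-length one. Our first theorem needs neither assumption. Moreover, one bijection serves for many elements at once, and it respects blocks.

\begin{thmA}
Let $G$ be a finite $p$-solvable group, let $H\le G$, and let $X$ be a set of $p$-elements of $G$ such that $\Sub_G(x)\le H$ for all $x\in X$. If $p=2$, assume that $x^2\in\oh2G$ for all $x\in X$. Then there are a bijection ${}^*:\Irr^X(G)\to\Irr^X(H)$ and signs $\epsilon_\chi$ such that, for every $\chi\in\Irr^X(G)$:
\begin{enumerate}[(a)]
\item $\chi(x)=\epsilon_\chi\chi^*(x)$ for all $x\in X$;
\item $\chi(1)_p=\chi^*(1)_p$ and $\chi(1)_{p'}\equiv\epsilon_\chi\chi^*(1)_{p'}\pmod p$;
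\item the $p$-block of $\chi^*$ induces the $p$-block of $\chi$.
\end{enumerate}
\end{thmA}

The choice $X=\{x\}$ and $H=\Sub_G(x)$ gives the strong subnormalizer conjecture for all $p$-solvable groups when $p$ is odd. The choice of a set of picky elements of $P$ and $H=\norm GP$ gives the strong global picky conjecture of \cite[Section 2]{Mo} for the same groups. (The sign, written $\epsilon_x$ in \cite{MNR}, must be allowed to depend on $\chi$, as ${\rm SL}_2(3)$ shows for $p=3$.)

It is natural to try to remove the restriction at $p=2$, and then $p$-solvability. Neither can be removed, even if we only ask for the two sets of characters to have the same size.

\begin{thmB}
Let $q>1$ be a power of any prime $p$, let $G=\GU_3(q)\wr{\sf C}_{q+1}$ and let $P\in{\rm Syl}_p(G)$. Then there is a picky element $x\in P$ such that
$$|\Irr^x(G)|<|\Irr^x(\norm GP)|.$$
If $q=2$, then $G$ is solvable, $x$ has order $4$, and these numbers are $2516$ and $2876$.
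\end{thmB}

So the picky and subnormalizer conjectures are false for every prime. We know of no earlier counterexample, although the strong forms were known to fail in some simple groups, such as ${\rm PSU}_3(q)$ \cite[Section 3]{Mo}. For $p$-solvable groups, the two theorems decide exactly which element orders are allowed.

\begin{corC}
Let $n$ be a power of $p$. If $4\nmid n$, then the strong subnormalizer conjecture holds for every element of order $n$ of every finite $p$-solvable group. If $4\mid n$, then the picky conjecture fails for some element of order $n$ of some finite solvable group.
\end{corC}

As in \cite{MNR} and \cite{So}, the deep ingredient of Theorem A is the Dade--Turull theorem. We also take from \cite{MNR} the observation that certain Glauberman signs do not depend on the element when $p$ is odd; it is remarked there that picky involutions can be handled too. The new step is to apply the Dade--Turull theorem to $G$ and to $H$ separately, and to compare the two resulting local subgroups by induction. Part (c) is what makes this induction work.

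\medskip
For positive results on groups of Lie type and symmetric groups, see \cite{Ma, MS, MM}.

\section{Preliminaries}

All groups are finite, the prime $p$ is fixed, and our notation follows \cite{Is} and \cite{N98}. For $H\le G$, let $\Pk(G,H)$ be the set of $p$-elements $x\in H$ such that $x^g\in H$ implies $g\in H$. In other words, $x$ fixes exactly one coset of $H$ in $G$. Note that $\Pk(G,H)\cap T\sbs\Pk(T,T\cap H)$ for all $T\le G$.

The equivalence in our first lemma is in \cite[Proposition 2.5]{MNR} and \cite[Proposition 2.6]{Ma}, and part (b) extends \cite[Lemma 4.3]{MNR}.

\begin{lem}\label{basic}
Let $H\le G$ and let $x\in G$ be a $p$-element.
\begin{enumerate}[(a)]
\item We have $x\in\Pk(G,H)$ if and only if $\Sub_G(x)\le H$. In this case $|G:H|\equiv1\pmod p$, and $\norm GQ\le H$ for every $p$-subgroup $Q$ containing $x$. In particular, $\cent Gx\le H$.
\item Let $G$ act on a set, and suppose that the points $\omega$ and $\omega^g$ are fixed by $x\in\Pk(G,H)$ and $y\in\Pk(G,H)$, respectively. Then $\omega$ and $\omega^g$ are $H$-conjugate.
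\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $x\in\Pk(G,H)$. Counting cosets gives $|G:H|\equiv1\pmod p$. If $x\in A\le H$, then $H$ is the only coset fixed by $A$, so $\norm GA\le H$. Hence $H$ contains every subgroup in which $\langle x\rangle$ is subnormal. This gives $\Sub_G(x)\le H$ and $\norm GQ\le H$.

Conversely, suppose that $\Sub_G(x)\le H$. Then $H$ contains the normalizer of every Sylow $p$-subgroup of $G$ that contains $x$. Let $P$ be one of these Sylow subgroups, and suppose that $x^g\in H$. There is $h\in H$ with $x^{gh}\in P$. Then $P^{(gh)^{-1}}$ contains $x$, so it lies in $H$ and equals $P^k$ for some $k\in H$. Thus $kgh\in\norm GP\le H$, and $g\in H$.

(b) Let $Q$ be a Sylow $p$-subgroup of $G_\omega$ containing $x$. By (a), $Q\le H$. Choose $t\in G_\omega$ with $y^{g^{-1}t}\in Q$. Then $h=g^{-1}t\in H$ and $\omega^g=\omega^{h^{-1}}$.
\end{proof}

Fix a maximal ideal $M$ of the ring $R$ of algebraic integers with $p\in M$, and let $F=R/M$. We write $L^+$ for the sum of a subset $L$ of a group in its group algebra, and $\omega_\chi$ for the central character of $\chi$.

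Let $X\sbs H\le G$. We say that $\chi\in\Irr(G)$ {\it matches} $\xi\in\Irr(H)$ on $X$ if there is a sign $\epsilon$ such that
\begin{enumerate}[(M1)]
\item $\chi(x)=\epsilon\xi(x)$ for all $x\in X$;
\item $\chi(1)/\xi(1)\equiv\epsilon\pmod p$ in the local ring ${\mathbb Z}_{(p)}$;
\item $\omega_\chi(L^+)\equiv\omega_\xi((L\cap H)^+)\pmod M$ for every union $L$ of conjugacy classes of $G$.
\end{enumerate}
These are conditions (a)--(c) of Theorem A. For ${\mathcal A}\sbs\Irr(G)$ and ${\mathcal B}\sbs\Irr(H)$, we write ${\mathcal A}\sim_X{\mathcal B}$ if there is a bijection
$${\mathcal A}\cap\Irr^X(G)\to{\mathcal B}\cap\Irr^X(H)$$
under which every character matches its image on $X$. Matching characters have the same zeros in $X$. So it is enough to find such a bijection between subsets of $\mathcal A$ and $\mathcal B$, provided that all the characters left out vanish on $X$.

\begin{lem}\label{induce}
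Let $X\sbs\Pk(G,H)$ be $H$-invariant. Let $T\le G$, $S\le H$ and $J\le T\cap S$, and suppose that $Y=X\cap J$ is nonempty and contained in $\Pk(T,J)\cap\Pk(S,J)$. Suppose that induction maps ${\mathcal A}\sbs\Irr(T)$ injectively into $\Irr(G)$, and ${\mathcal B}\sbs\Irr(S)$ injectively into $\Irr(H)$. If ${\mathcal A}\sim_Y{\mathcal C}$ and ${\mathcal B}\sim_Y{\mathcal C}$ for some ${\mathcal C}\sbs\Irr(J)$, then
$$\{\psi^G\mid\psi\in{\mathcal A}\}\sim_X\{\eta^H\mid\eta\in{\mathcal B}\}.$$
\end{lem}

\begin{proof}
Let $x\in X$ and $\psi\in{\mathcal A}$. Since $|T:J|$ is prime to $p$, every $G$-conjugate $y$ of $x$ in $T$ is $T$-conjugate to some $x^g\in J$. Then $g\in H$, so $x^g\in Y$ and $(1_J)^T(y)=1$. Hence $\psi$ and $(\psi_J)^T=\psi(1_J)^T$ agree on the $G$-conjugates of $x$ in $T$. Therefore
$$\psi^G(x)=(\psi_J)^G(x)=(\psi_J)^H(x),$$
where the last equality holds because $x\in\Pk(G,H)$. In the same way, $\eta^H(x)=(\eta_J)^H(x)$ for $\eta\in{\mathcal B}$. These values depend only on the restrictions of $\psi$ and $\eta$ to $Y$. In particular, characters that vanish on $Y$ induce to characters that vanish on $X$.

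It remains to show that if $\psi$ and $\eta$ match $\zeta\in{\mathcal C}$ on $Y$, with signs $\epsilon_1$ and $\epsilon_2$, then $\psi^G$ matches $\eta^H$ on $X$. The formulas above give (M1) with sign $\epsilon_1\epsilon_2$. By Lemma \ref{basic}(a),
$$\frac{\psi^G(1)}{\eta^H(1)}=\frac{|G:H|\,|S:J|}{|T:J|}\cdot\frac{\psi(1)}{\eta(1)}\equiv\epsilon_1\epsilon_2\pmod p.$$
Finally, as $\psi^G$ and $\eta^H$ are irreducible, the induction formula gives
$$\omega_{\psi^G}(L^+)=\omega_\psi((L\cap T)^+)\quad\text{and}\quad\omega_{\eta^H}((L\cap H)^+)=\omega_\eta((L\cap S)^+).$$
Both are congruent to $\omega_\zeta((L\cap J)^+)$ modulo $M$.
\end{proof}

We call $X$ {\it admissible} for $(G,H)$ if $X\sbs\Pk(G,H)$ and, in case $p=2$, also $x^2\in\oh2G$ for all $x\in X$. The latter condition passes to subgroups, since $\oh2G\cap T\le\oh2T$.

The next lemma is the usual passage to a central character triple. Its part on blocks is in the spirit of \cite{NS}.

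\begin{lem}\label{triple}
Let $X$ be admissible for $(G,H)$, let $N\nor G$ with $N\le H$, and let $\mu\in\Irr(N)$ be $G$-invariant. Then there are groups $E\le H^*\le G^*$ with $E\le\zent{G^*}$ and $G^*/E\cong G/N$, a character $\lambda\in\Irr(E)$, and a set $X^*$ admissible for $(G^*,H^*)$, such that
$$\Irr(G^*|\lambda)\sim_{X^*}\Irr(H^*|\lambda)\quad\text{implies}\quad\Irr(G|\mu)\sim_X\Irr(H|\mu).$$
\end{lem}

\begin{proof}
By \cite[Theorem 5.6]{N18}, there is a central extension $\hat G$ of $G=\hat G/E$ with the following properties. It contains $N$ as a normal subgroup that maps identically onto $N\le G$, and $\mu$ extends to some $\tau\in\Irr(\hat G)$ lying over a faithful $\nu\in\Irr(E)$. Let $\hat H$ be the preimage of $H$. Put $G^*=\hat G/N$ and $H^*=\hat H/N$, view $E$ as a subgroup of $G^*$, and let $\lambda=\bar\nu$. By Gallagher's theorem, the formulas $\chi=\tau\chi^*$ and $\xi=\tau_{\hat H}\xi^*$ define bijections $\Irr(G^*|\lambda)\to\Irr(G|\mu)$ and $\Irr(H^*|\lambda)\to\Irr(H|\mu)$.

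Let $X^*$ be the set of $p$-elements of $G^*$ whose image in $G/N$ lies in $XN/N$. Then $X^*\sbs\Pk(G^*,H^*)$. Also, $X^*$ is admissible, because the preimage of $\oh2{G/N}$ in $G^*$ is nilpotent and normal. Each $x\in X$ lifts to a $p$-element $y\in\hat G$, and then $yN\in X^*$ and
$$\chi(x)=\tau(y)\chi^*(yN),\qquad\xi(x)=\tau(y)\xi^*(yN).$$
So if $\chi^*$ or $\xi^*$ vanishes on $X^*$, then $\chi$ or $\xi$, respectively, vanishes on $X$. If $\chi^*$ matches $\xi^*$ on $X^*$, then $\chi$ and $\xi$ satisfy (M1) and (M2), and we only have to check (M3).

Let $L$ be a class of $G$ and let $\mathcal T$ afford $\tau$. For $s\in G^*$, consider the sum of the matrices ${\mathcal T}(y)$ over the $y\in\hat G$ with $yN=s$ and $yE\in L$. It commutes with ${\mathcal T}(N)$, so it is a scalar $a(s)$. This scalar lies in $R$, being an eigenvalue of an element of ${\mathbb Z}\hat G$. The function $a$ is a class function of $G^*$, and $a(sz)=\nu(z)a(s)$ for $z\in E$. Since $\nu$ is faithful, $E$ acts semiregularly by multiplication on the classes of $G^*$ on which $a$ is nonzero. Let $L_1,\dots,L_r$ represent the orbits, and let $a_i$ be the value of $a$ on $L_i$.

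If $\mathcal D$ affords $\chi^*$, then ${\mathcal T}\otimes{\mathcal D}$ affords $\chi$. Summing this representation over the preimage of $L$ gives $|E|\,\omega_\chi(L^+)I=\sum_{s\in G^*}a(s){\mathcal D}(s)$. The same computation applies to $\xi$, with $s$ running over $H^*$. Thus
$$\omega_\chi(L^+)=\sum_i a_i\,\omega_{\chi^*}(L_i^+),\qquad\omega_\xi((L\cap H)^+)=\sum_i a_i\,\omega_{\xi^*}((L_i\cap H^*)^+),$$
and (M3) follows.
\end{proof}

We now recall the Glauberman correspondence \cite[Theorems 13.1, 13.6 and 13.14]{Is}. Let $K$ be a normal $p'$-subgroup of $G$ and $Q$ a $p$-subgroup of $G$. There is a bijection $\pi_Q$ from the $Q$-invariant irreducible characters of $K$ onto $\Irr(\cent KQ)$, characterized by
\begin{equation}\label{gl}
\theta_{\cent KQ}=e\,\pi_Q(\theta)+p\Delta,\qquad e\equiv\pm1\pmod p,
\end{equation}
where $\Delta$ is a character or zero. It commutes with the action of $\norm GQ$. If $Q_0\nor Q$, then $\pi_Q(\theta)=\pi_Q(\pi_{Q_0}(\theta))$. We write $\pi_x$ for $\pi_{\langle x\rangle}$.

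If a $p$-element $x$ fixes $\theta$, we denote by $\hat\theta(x)$ the value at $x$ of the canonical extension of $\theta$ to $K\langle x\rangle$, the one whose determinant has $p'$-order. Then
\begin{equation}\label{val}
\hat\theta(x)=\pm\pi_x(\theta)(1).
\end{equation}
If $x$ centralizes $K$, then it acts in this extension as a scalar of $p$-power order and determinant $1$. Since $p\nmid\theta(1)$, it acts trivially, and $\hat\theta(x)=\theta(1)$.

The following theorem is valid for all primes. See \cite{Da}, \cite{Tu} and \cite[Section 8.3]{N18}.

\begin{thm}[Dade--Turull]\label{DT}
Let $K$ be a normal $p'$-subgroup of $G$, let $U$ be a $p$-subgroup with $KU\nor G$, and let $\theta\in\Irr(K)$ be $G$-invariant. Write $G_1=\norm GU$, $K_1=\cent KU$ and $\theta_1=\pi_U(\theta)$. Then, under the natural isomorphism $G/K\cong G_1/K_1$, the triples $(G,K,\theta)$ and $(G_1,K_1,\theta_1)$ define the same element of $H^2(G/K,\C^\times)$.
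\end{thm}

We need to control the resulting bijection on all $p$-elements, whether or not they lie in $U$.

\begin{lem}\label{DTval}
In the situation of Theorem \ref{DT}, there is a bijection $\chi\mapsto\chi_1$ from $\Irr(G|\theta)$ onto $\Irr(G_1|\theta_1)$ such that
$$\chi(y)/\hat\theta(y)=\chi_1(y)/\hat\theta_1(y)$$
for every $p$-element $y\in G_1$. In particular, $\chi(1)/\theta(1)=\chi_1(1)/\theta_1(1)$, and $\chi$ and $\chi_1$ lie over the same character of any central $p$-subgroup of $G$.
\end{lem}

\begin{proof}
Let $\Omega$ be the group of complex roots of unity of $p'$-order. Let $\mathcal R$ and ${\mathcal R}_1$ be projective representations associated with the two triples, with factor sets $\alpha$ and $\alpha_1$ on $G/K$. Rescaling on each nontrivial coset, we may assume that all their determinants lie in $\Omega$. Since $\theta(1)$ and $\theta_1(1)$ are prime to $p$, the values of $\alpha$ and $\alpha_1$ then lie in $\Omega$.

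By Theorem \ref{DT}, $\alpha/\alpha_1$ is the coboundary of some $\mu:G/K\to\C^\times$. Modulo $\Omega$, the function $\mu$ is a homomorphism, so its values are roots of unity. Replacing them by their $p'$-parts, we may assume that they lie in $\Omega$. After replacing ${\mathcal R}_1$ by $\mu{\mathcal R}_1$, we have $\alpha=\alpha_1$, and the determinants still lie in $\Omega$.

Let $\mathcal Q$ run over the irreducible projective representations of $G/K$ with factor set $\alpha^{-1}$, up to similarity. Let $\chi$ and $\chi_1$ be afforded by ${\mathcal R}\otimes{\mathcal Q}$ and ${\mathcal R}_1\otimes{\mathcal Q}$. By Clifford theory, this defines a bijection.

On $K\langle y\rangle$ we have ${\mathcal R}=\nu{\mathcal D}$, where $\mathcal D$ affords the canonical extension of $\theta$, and $\nu$ is a function on $K\langle y\rangle/K\cong\langle y\rangle$ whose coboundary is the restriction of $\alpha$. Taking determinants shows that $\nu$ has values in $\Omega$. Define $\nu_1$ in the same way from ${\mathcal R}_1$. Then $\nu/\nu_1$ is a homomorphism $\langle y\rangle\to\Omega$, so $\nu=\nu_1$. Both sides of the required equation are now equal to $\nu(y)\,{\rm tr}\,{\mathcal Q}(yK)$. For the last assertions, take $y$ central.
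\end{proof}

\section{The key result}

Throughout this section, $K$ is a normal $p'$-subgroup of $G$, $H\le G$ and $C=K\cap H$. If $Q$ is a $p$-subgroup containing some $x\in\Pk(G,H)$, then $Q\le H$ and $\cent KQ=\cent CQ$ by Lemma \ref{basic}. We say that $\theta\in\Irr(K)$ and $\varphi\in\Irr(C)$ are {\it $x$-linked} if both are $x$-invariant and $\pi_x(\theta)=\pi_x(\varphi)$. For fixed $x$, this is a bijection between the $x$-invariant irreducible characters of $K$ and those of $C$. By (\ref{gl}), linked characters lie over the same character of $C\cap\zent G$.

Our first lemma is a form of Souza's Theorem C in \cite{So}.

\begin{lem}\label{link}
Let $x\in\Pk(G,H)$, and let $\theta$ and $\varphi$ be $x$-linked. Let $Q$ be a $p$-subgroup that contains $x$ and fixes one of $\theta$ and $\varphi$. Then $Q$ fixes both, $\pi_Q(\theta)=\pi_Q(\varphi)$, and $\theta$ and $\varphi$ are $y$-linked for every $y\in Q\cap\Pk(G,H)$.
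\end{lem}

\begin{proof}
Take a series $\langle x\rangle=Q_0\nor Q_1\nor\cdots\nor Q_r=Q$. Suppose that $Q_i$ fixes both characters and that $\pi_{Q_i}(\theta)=\pi_{Q_i}(\varphi)=\gamma$. Then $Q_{i+1}$ fixes $\theta$ if and only if it fixes $\gamma$, if and only if it fixes $\varphi$. So it fixes all three, and $\pi_{Q_{i+1}}(\theta)=\pi_{Q_{i+1}}(\gamma)=\pi_{Q_{i+1}}(\varphi)$. The first two assertions follow by induction.

Now let $\varphi'$ be $y$-linked to $\theta$. By what we have proved, $Q$ fixes $\varphi'$ and $\pi_Q(\varphi')=\pi_Q(\theta)=\pi_Q(\varphi)$. Hence $\varphi'=\varphi$.
\end{proof}

\begin{lem}\label{pairs}
Let $X\sbs\Pk(G,H)$ be $H$-invariant. Let $\Gamma$ be the set of pairs $(\theta,\varphi)$ that are $x$-linked for some $x\in X$, and let $(\theta,\varphi),(\theta',\varphi')\in\Gamma$.
\begin{enumerate}[(a)]
\item If $\theta$ and $\theta'$ are $G$-conjugate, or if $\varphi$ and $\varphi'$ are $H$-conjugate, then the two pairs are $H$-conjugate.
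\item Let $J=H_\theta\cap H_\varphi$ and $Y=X\cap J$. Then $Y$ is nonempty, $\theta$ and $\varphi$ are $y$-linked for all $y\in Y$, and $Y\sbs\Pk(G_\theta,J)\cap\Pk(H_\varphi,J)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(\theta,\varphi)$ be $x$-linked and $(\theta',\varphi')$ be $x'$-linked, with $x,x'\in X$.

(a) In the first case we may assume that $\theta=\theta'$, by Lemma \ref{basic}(b). Conjugating $x'$ and $\varphi'$ by an element of $H_\theta$, we may also assume that $\langle x,x'\rangle$ is a $p$-group. By Lemma \ref{link}, $\theta$ and $\varphi$ are $x'$-linked, so $\varphi=\varphi'$. In the second case we may assume that $\varphi=\varphi'$, and we argue in the same way in $H_\varphi$.

(b) We have $x\in Y$. Given $y\in Y$, choose $j\in J$ such that $\langle x,y^j\rangle$ is a $p$-group. By Lemma \ref{link}, $\theta$ and $\varphi$ are $y^j$-linked. They are therefore $y$-linked, since $j$ fixes both.

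Suppose that $t\in G_\theta$ and $y^t\in J$. Then $t\in H$ because $y\in\Pk(G,H)$, and so $y^t\in Y$. Thus $\theta=\theta^t$ is $y^t$-linked both to $\varphi$ and to $\varphi^t$. Hence $\varphi^t=\varphi$ and $t\in J$. Similarly, if $t\in H_\varphi$ and $y^t\in J$, then $\varphi$ is $y^t$-linked both to $\theta$ and to $\theta^t$, and again $t\in J$.
\end{proof}

The restriction at $p=2$ is needed only because of the next lemma (compare Theorem 3.1 and the closing remarks of \cite{MNR}).

\begin{lem}\label{sign}
Let $X$ be admissible for $(G,H)$, and let $\theta$ and $\varphi$ be $x$-linked for all $x\in X$, where $X\ne\emptyset$. Then there is a sign $\delta$ such that $\theta(1)\equiv\delta\varphi(1)\pmod p$ and $\hat\theta(x)=\delta\hat\varphi(x)$ for all $x\in X$.
\end{lem}

\begin{proof}
By (\ref{val}), $\hat\theta(x)$ and $\hat\varphi(x)$ are integers, and $\hat\theta(x)=\delta_x\hat\varphi(x)$ for some sign $\delta_x$. Let $m=p$ if $p$ is odd, and $m=4$ if $p=2$. We claim that $\hat\theta(x)\equiv\theta(1)\pmod m$. For odd $p$ this holds because $x$ is a $p$-element. If $p=2$, then $x^2\in\oh2G$ centralizes $K$. So, in the canonical extension, $x$ is represented by a matrix with square $1$ and determinant $1$. The eigenvalue $-1$ then has even multiplicity, and the claim follows.

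Likewise $\hat\varphi(x)\equiv\varphi(1)\pmod m$, and hence $\theta(1)\equiv\delta_x\varphi(1)\pmod m$. As $m>2$ and $\varphi(1)$ is prime to $m$, this congruence determines $\delta_x$ independently of $x$.
\end{proof}

\begin{lem}\label{blocks}
Let $X\sbs\Pk(G,H)$. Suppose that $\theta\in\Irr(K)$ is $G$-invariant, that $\varphi\in\Irr(C)$ is $H$-invariant, and that they are $x$-linked for all $x\in X$. Let $\xi\in\Irr^X(H)$ lie in the block $b$. Then $b^G$ is defined, and it covers $\theta$ if and only if $\xi$ lies over $\varphi$. In particular, if $\chi\in\Irr(G)$ matches $\xi$ on $X$, then $\chi$ lies over $\theta$ if and only if $\xi$ lies over $\varphi$.
\end{lem}

\begin{proof}
Let $x\in X$ with $\xi(x)\ne0$. By \cite[Corollary 5.9]{N98}, $x$ lies in a defect group $D$ of $b$, and so $\norm GD\le H$. Let $b_0$ be the Brauer correspondent of $b$ in $\norm GD$, and let $\omega_0$ be its central character over $F$. By \cite[Theorems 4.12 and 4.14]{N98}, $b^G=b_0^G$ is defined, and the central characters of $b$ and of $b^G$ are both given by $\omega_0\circ\Br_D$. Here $\Br_D$ is the Brauer homomorphism, that is, truncation to $\cent GD$.

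Let $e_\theta\in\zent{FG}$ and $e_\varphi\in\zent{FH}$ be the reductions of the idempotents of $\theta$ and $\varphi$. We have $e_\theta=\theta(1)|K|^{-1}\sum_{k\in K}\theta(k^{-1})k$. Since $|K|\equiv|\cent Kx|\pmod p$ and $e^2\equiv1\pmod p$ in (\ref{gl}), the truncation of $e_\theta$ to $\cent Gx$ is $e_{\pi_x(\theta)}$. For the same reason, that of $e_\varphi$ is $e_{\pi_x(\varphi)}$. These are equal, and $\cent GD\le\cent Gx$, so $\Br_D(e_\theta)=\Br_D(e_\varphi)$. Finally, $\omega_0(\Br_D(e_\theta))=1$ if and only if $b^G$ covers $\theta$, and $\omega_0(\Br_D(e_\varphi))=1$ if and only if $\xi$ lies over $\varphi$.
\end{proof}

We can now prove the result on which the induction rests. If $Z$ is abelian and $\lambda\in\Irr(Z)$, we write $Z=Z_{p'}\times Z_p$ and $\lambda=\lambda_{p'}\times\lambda_p$.

\begin{thm}\label{key}
Let $G$ be $p$-solvable and $K=\oh{p'}G$. Let $X\neq\emptyset$ be $H$-invariant and admissible for $(G,H)$, let $Z\le\zent G\cap H$, and let $\lambda\in\Irr(Z)$. Suppose that $\theta\in\Irr(K|\lambda_{p'})$ is $G$-invariant, that $\varphi\in\Irr(C)$ is $H$-invariant, and that they are $x$-linked for all $x\in X$. Let $P\in{\rm Syl}_p(H)$, and put
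$$U=P\cap\oh{p',p}G,\quad G_1=\norm GU,\quad H_1=\norm HU,\quad X_1=X\cap G_1.$$
If $\Irr(G_1|\lambda)\sim_{X_1}\Irr(H_1|\lambda)$, then $\Irr(G|\theta\times\lambda_p)\sim_X\Irr(H|\varphi\times\lambda_p)$.
\end{thm}

\begin{proof}
By Lemma \ref{basic}, $P$ is a Sylow $p$-subgroup of $G$. So $KU=\oh{p',p}G\nor G$ and $CU=KU\cap H\nor H$. Since $P\le H_1$, every element of $X$ is $H$-conjugate to an element of $X_1$. Also, $X_1$ is admissible for $(G_1,H_1)$.

Let $\theta_1=\pi_U(\theta)$ and $\varphi_1=\pi_U(\varphi)$. These are characters of $\cent KU$ and $\cent CU=\cent KU\cap H_1$. They are invariant in $G_1$ and $H_1$, respectively, and they lie over $\lambda_{p'}$. If $y\in X_1$, then $Q=U\langle y\rangle$ is a $p$-subgroup of $H$, and Lemma \ref{link} gives
$$\pi_y(\theta_1)=\pi_Q(\theta)=\pi_Q(\varphi)=\pi_y(\varphi_1).$$
Thus $\theta_1$ and $\varphi_1$ are $y$-linked for all $y\in X_1$. By our hypothesis and Lemma \ref{blocks},
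\begin{equation}\label{local}
\Irr(G_1|\theta_1\times\lambda_p)\sim_{X_1}\Irr(H_1|\varphi_1\times\lambda_p).
\end{equation}

We apply Lemma \ref{DTval} to $(G,K,\theta)$ and to $(H,C,\varphi)$, with the same subgroup $U$. We obtain bijections
\begin{align*}
\Irr(G|\theta\times\lambda_p)&\to\Irr(G_1|\theta_1\times\lambda_p),&\chi&\mapsto\chi_1,\\
\Irr(H|\varphi\times\lambda_p)&\to\Irr(H_1|\varphi_1\times\lambda_p),&\xi&\mapsto\xi_1,
\end{align*}
such that, for $y\in X_1\cup\{1\}$,
\begin{equation}\label{ratio}
\chi(y)=\frac{\hat\theta(y)}{\hat\theta_1(y)}\,\chi_1(y)\qquad\text{and}\qquad\xi(y)=\frac{\hat\varphi(y)}{\hat\varphi_1(y)}\,\xi_1(y).
\end{equation}
The two fractions are nonzero by (\ref{val}). So $\chi$ vanishes on $X$ if and only if $\chi_1$ vanishes on $X_1$, and likewise for $\xi$. Composing with (\ref{local}), we get a bijection $\chi\mapsto\xi$ from $\Irr^X(G|\theta\times\lambda_p)$ onto $\Irr^X(H|\varphi\times\lambda_p)$ such that $\chi_1$ matches $\xi_1$ on $X_1$, say with sign $\epsilon_1$.

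Let $\delta$ and $\delta_1$ be the signs that Lemma \ref{sign} attaches to $(\theta,\varphi)$ and $(\theta_1,\varphi_1)$, and let $\epsilon=\delta\delta_1\epsilon_1$. By (\ref{ratio}), $\chi(y)=\epsilon\xi(y)$ for all $y\in X_1$, and hence for all $y\in X$. Also,
$$\frac{\chi(1)}{\xi(1)}=\frac{\theta(1)}{\varphi(1)}\cdot\frac{\varphi_1(1)}{\theta_1(1)}\cdot\frac{\chi_1(1)}{\xi_1(1)}\equiv\epsilon\pmod p.$$
By Lemma \ref{blocks}, the block of $\xi$ induces a block of $G$ that covers $\theta$. Since $G$ is $p$-solvable and $\theta\in\Irr(\oh{p'}G)$ is $G$-invariant, Fong's theorem \cite[Theorem 10.20]{N98} says that only one block covers $\theta$. It is therefore the block of $\chi$, and $\chi$ matches $\xi$ on $X$.
\end{proof}

\section{Proof of Theorem A}

By Lemma \ref{basic}(a), Theorem A is the case $Z=1$ of the following.

\begin{thm}\label{main}
Let $G$ be $p$-solvable, let $H\le G$, and let $X$ be admissible for $(G,H)$. Let $Z\le\zent G\cap H$ and $\lambda\in\Irr(Z)$. Then $\Irr(G|\lambda)\sim_X\Irr(H|\lambda)$.
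\end{thm}

\begin{proof}
We use induction on $|G:Z|$. We may assume that $X\ne\emptyset$ and $H<G$. Replacing $X$ by the union of its $H$-conjugates changes nothing, so we may assume that $X$ is $H$-invariant. We shall use the fact that an irreducible character that is nonzero at $x$ lies over an $x$-invariant irreducible character of any given normal subgroup. This follows from the Clifford correspondence and the induction formula.

\smallskip
\noindent{\it Case 1: $\oh pG\not\le Z$.} Let $N=\oh pG Z$. Then $Z<N\le H$, since $|G:H|$ is prime to $p$. Consider the members of $\Irr(N|\lambda)$ that are fixed by some element of $X$, and let $\Delta$ be a set of representatives for their $H$-orbits. By Lemma \ref{basic}(b), distinct members of $\Delta$ are not $G$-conjugate. So we have disjoint unions
$$\Irr^X(G|\lambda)=\bigcup_{\mu\in\Delta}\Irr^X(G|\mu),\qquad\Irr^X(H|\lambda)=\bigcup_{\mu\in\Delta}\Irr^X(H|\mu).$$
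Fix $\mu\in\Delta$. The set $Y=X\cap H_\mu$ is nonempty and admissible for $(G_\mu,H_\mu)$. Since $|G_\mu:N|<|G:Z|$, Lemma \ref{triple} and the inductive hypothesis give $\Irr(G_\mu|\mu)\sim_Y\Irr(H_\mu|\mu)$. By the Clifford correspondence and Lemma \ref{induce}, with $T=G_\mu$ and $S=J=H_\mu$, we get $\Irr(G|\mu)\sim_X\Irr(H|\mu)$. This settles Case 1.

\smallskip
\noindent{\it Case 2: $\oh pG\le Z$.} Let $K=\oh{p'}G$ and $C=K\cap H$. We first claim that a Sylow $p$-subgroup $U$ of $\oh{p',p}G$ is not normal in $G$. Otherwise $U\le Z$, so $\oh p{G/K}=KU/K$ is central in $G/K$. By the Hall--Higman lemma this subgroup contains its centralizer, and so $G=KU$. Then the elements $x\in X$ are central, and $G=\cent Gx\le H$, a contradiction.

Let $\Gamma$ be as in Lemma \ref{pairs}. Let $\Delta$ be a set of representatives for the $H$-orbits on those pairs $(\theta,\varphi)\in\Gamma$ for which $\theta$, or equivalently $\varphi$, lies over $\lambda_{p'}$. Every irreducible character of $K$ or of $C$ that is fixed by an element of $X$ occurs in some pair of $\Gamma$. Hence, by Lemma \ref{pairs}(a), we have disjoint unions
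\begin{align*}
\Irr^X(G|\lambda)&=\bigcup_{(\theta,\varphi)\in\Delta}\Irr^X(G|\theta\times\lambda_p),\\
\Irr^X(H|\lambda)&=\bigcup_{(\theta,\varphi)\in\Delta}\Irr^X(H|\varphi\times\lambda_p).
\end{align*}
Fix $(\theta,\varphi)\in\Delta$, and put $T=G_\theta$, $S=H_\varphi$, $J=T\cap S$ and $Y=X\cap J$. Note that $Z\le J$ and $K\cap J=C$. By Lemma \ref{pairs}(b), $Y$ is nonempty and admissible for both $(T,J)$ and $(S,J)$, and $\theta$ and $\varphi$ are $y$-linked for all $y\in Y$. By the Clifford correspondence and Lemma \ref{induce}, it suffices to prove that
\begin{align}
\Irr(S|\varphi\times\lambda_p)&\sim_Y\Irr(J|\varphi\times\lambda_p),\label{one}\\
\Irr(T|\theta\times\lambda_p)&\sim_Y\Irr(J|\varphi\times\lambda_p).\label{two}
\end{align}

Since $S\le H<G$, induction gives $\Irr(S|\lambda)\sim_Y\Irr(J|\lambda)$. Now (\ref{one}) follows from Lemma \ref{blocks}, applied to the normal subgroup $C$ of $S$ and the pair $(\varphi,\varphi)$. If $T<G$, then (\ref{two}) follows in the same way, using the normal subgroup $K$ of $T$ and the pair $(\theta,\varphi)$.

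Suppose finally that $T=G$. Let $P\in{\rm Syl}_p(J)$, so that $P\in{\rm Syl}_p(G)$, and let $U=P\cap\oh{p',p}G$. By our claim, $\norm GU<G$. By induction,
$$\Irr(\norm GU|\lambda)\sim_{Y\cap\norm GU}\Irr(\norm JU|\lambda).$$
Theorem \ref{key}, with $J$ and $Y$ in place of $H$ and $X$, now gives (\ref{two}).
\end{proof}

\section{Proof of Theorem B}

Let $W=\GU_3(q)$, let $S\in{\rm Syl}_p(W)$ and let $B=\norm WS$. Distinct Sylow $p$-subgroups of $W$ intersect trivially. The group $S$ has order $q^3$, and $S'=\zent S$ has order $q$. Fix a transvection $z\in S'-\{1\}$ and a regular unipotent element $u\in S-S'$. The irreducible characters of $W$ take the following values on these elements \cite{En}.
$$
\begin{array}{c|c|c|c}
\text{degree}&\text{number}&z&u\\ \hline
1&q+1&1&1\\
q^2-q+1&q(q+1)&1-q&1\\
(q-1)(q^2-q+1)&q(q^2-1)/6&2q-1&-1\\
q^3+1&(q+1)^2(q-2)/2&1&1\\
(q+1)(q^2-1)&q(q^2-1)/3&-q-1&-1\\ \hline
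q(q-1)&q+1&-q&0\\
q(q^2-q+1)&q(q+1)&q&0\\ \hline
q^3&q+1&0&0
\end{array}
$$

We have $B=S\rtimes D$, where $D\cong{\sf C}_{q^2-1}\times{\sf C}_{q+1}$ is transitive on the nontrivial irreducible characters of $S/S'$ and on those of $S'$. The nonlinear irreducible characters of $S$ have degree $q$ and vanish outside $S'$, and exactly one of them lies over each nontrivial character of $S'$. Since $D$ is an abelian $p'$-group, Clifford theory gives the following table for $B$.
$$
\begin{array}{c|c|c|c}
\text{degree}&\text{number}&z&u\\ \hline
1&(q^2-1)(q+1)&1&1\\
q^2-1&q+1&q^2-1&-1\\ \hline
q(q-1)&(q+1)^2&-q&0
\end{array}
$$

Let $A$ be either $W$ or $B$. For $\alpha\in\Irr^z(A)$, put $r(\alpha)=\alpha(u)/\alpha(z)$. The tables show that, in both groups, $\Irr^z(A)$ consists of $q^2(q+1)$ characters with $r\ne0$ and $(q+1)^2$ characters with $r=0$. Any other irreducible character vanishes on both $z$ and $u$.

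\begin{proof}[Proof of Theorem B]
Let $n=q+1$ and $G=W\wr{\sf C}_n$, where ${\sf C}_n$ acts regularly, and let
$$x=(z,\dots,z,u)\in W^n.$$
Since $p\nmid n$, the Sylow $p$-subgroups of $G$ are the direct products of $n$ Sylow $p$-subgroups of $W$. No coordinate of $x$ is trivial, so $P=S^n$ is the only one containing $x$. Thus $x$ is picky, and $\norm GP=B\wr{\sf C}_n$.

Let $\psi=\psi_1\times\cdots\times\psi_n\in\Irr(A^n)$, and let $m(\psi)$ be the order of its stabilizer in ${\sf C}_n$. As ${\sf C}_n$ is cyclic, exactly $m(\psi)$ irreducible characters $\chi$ of $A\wr{\sf C}_n$ lie over $\psi$. Each of them restricts to $A^n$ as the sum of the $n/m(\psi)$ conjugates of $\psi$. Hence
$$m(\psi)\chi(x)=\sum_{j=1}^n\psi_j(u)\prod_{i\ne j}\psi_i(z).$$
This is zero if some $\psi_i$ is not in $\Irr^z(A)$. Otherwise it equals
$$\Big(\prod_{i=1}^n\psi_i(z)\Big)\big(r(\psi_1)+\cdots+r(\psi_n)\big).$$
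Let $\Lambda(A)$ be the set of $\psi\in\Irr^z(A)^n$ with $\sum_jr(\psi_j)\ne0$. We have shown that
\begin{equation}\label{count}
|\Irr^x(A\wr{\sf C}_n)|=\frac1n\sum_{\psi\in\Lambda(A)}m(\psi)^2.
\end{equation}

Let $\Lambda_0(A)\supseteq\Lambda(A)$ be the set of $\psi\in\Irr^z(A)^n$ such that $r(\psi_j)\ne0$ for some $j$. There is a bijection $\Irr^z(W)\to\Irr^z(B)$ that preserves the condition $r=0$. Applied in each coordinate, it gives a bijection $\Lambda_0(W)\to\Lambda_0(B)$ that preserves $m$. By (\ref{count}), it is enough to show that $\Lambda(B)=\Lambda_0(B)$ and $\Lambda(W)\ne\Lambda_0(W)$.

For $B$, the values of $r$ are $0$, $1$ and $-1/(q^2-1)$. Suppose that the last two occur $a$ and $b$ times among the $r(\psi_j)$, and that $\sum_jr(\psi_j)=0$. Then $b=a(q^2-1)$, so
$$aq^2=a+b\le q+1<q^2.$$
Hence $a=b=0$. This proves that $\Lambda(B)=\Lambda_0(B)$.

For $W$, let $\psi_1$ have degree $q(q-1)$, let $\psi_2=1_W$, and let each of the remaining $q-1$ factors be a character from the second row of the table. Then $\psi\in\Lambda_0(W)$, but
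$$\sum_jr(\psi_j)=0+1+\frac{q-1}{1-q}=0.$$
So $\psi\notin\Lambda(W)$, and the inequality is proved.

Now let $q=2$. Then $W\cong3^{1+2}\rtimes{\rm SL}_2(3)$ is solvable, $S\cong{\sf Q}_8$, and $x$ has order $4$. A set of $k$ irreducible characters of $A$ gives $k^3$ triples, and $(k^3+8k)/3$ irreducible characters of $A\wr{\sf C}_3$ lie over them. Taking $k=21$ and $k=9$, we get
$$|\Irr^x(\norm GP)|=3143-267=2876.$$
For $W$, the values $0,1,-1,-\frac13,\frac13$ of $r$ occur $9,3,6,1,2$ times, respectively. No three nonzero values add up to zero. So $\Lambda_0(W)-\Lambda(W)$ consists of $6\cdot9\cdot(3\cdot6+1\cdot2)=1080$ triples, each with $m(\psi)=1$. Therefore $|\Irr^x(G)|=2876-360=2516$.
\end{proof}

\begin{proof}[Proof of Corollary C]
If $4\nmid n$, apply Theorem A with $X=\{x\}$ and $H=\Sub_G(x)$. If $4\mid n$, let $G$ and $x$ be as in Theorem B with $q=2$, and let $\langle c\rangle$ be cyclic of order $n$. Then $(x,c)$ is a picky element of order $n$ in the solvable group $G\times\langle c\rangle$. The two numbers to be compared are now $2516n$ and $2876n$.
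\end{proof}

\medskip
The solvable counterexample comes from the change of sign noticed at the end of \cite{MNR}. In $\GU_3(2)$, let $\theta$ be a faithful irreducible character of $K=3^{1+2}$. Both $z$ and $u$ link $\theta$ to the same linear character of $\zent K$, yet $\hat\theta(z)=-1$ and $\hat\theta(u)=1$. So the conclusion of Lemma \ref{sign} fails for $X=\{z,u\}$. This does no harm while $z$ and $u$ are considered separately. In the wreath product, however, the two values enter the same induced character, and they cancel.

\end{document}
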